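\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Maximum of the characteristic polynomial of random unitary matrices:
an elementary proof of the leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arguin, Belius and Bourgade showed that the characteristic polynomial of an
$N\times N$ Haar unitary matrix has maximum modulus $N^{1+{\rm o}(1)}$ on the unit
circle, with probability tending to one. We give a short, self-contained proof of
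this theorem.

The argument follows a weighted $L^2$ norm along the Szeg\H{o} recursion. This norm
is a martingale, and its quadratic variation over a dyadic block is bounded by
Bessel's inequality. Apart from this, only moments of the field at a single point
are needed. No two-point estimate, Gaussian approximation, Toeplitz determinant or
result on multiplicative chaos is used.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let ${\rm U}_N$ be a Haar-distributed element of the unitary group $U(N)$, and let
${\rm P}_N(z)=\det(z-{\rm U}_N)$. At a given point of the unit circle,
$\log|{\rm P}_N|$ is approximately Gaussian with variance $\frac12\log N$
\cite{KS00}. Its largest value on the circle is much bigger. Fyodorov, Hiary and
Keating \cite{FHK12,FK14} predicted that
\begin{equation}\label{eq:fhk}
\max_{h\in[0,2\pi]}\log|{\rm P}_N(e^{\ii h})|-\log N+\frac34\log\log N
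\end{equation}
has a limit in distribution. The first term of this prediction was established in
\cite{ABB17}, and the purpose of this paper is to give a simpler proof of that
result.

\begin{thm}[Arguin--Belius--Bourgade]\label{thm:main}
For Haar-distributed ${\rm U}_N\in U(N)$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\max_{h\in[0,2\pi]}\log|{\rm P}_N(e^{\ii h})|}{\log N}=1
\qquad\text{in probability.}
\end{equation}
\end{thm}

The proof comes with a rate. There is an absolute constant $C$ such that, for all
$0<\delta\le 1/4$ and $N\ge2$,
\begin{equation}\label{eq:rate}
\P\Big(N^{1-3\delta}\le\max_{h\in[0,2\pi]}|{\rm P}_N(e^{\ii h})|\le N^{1+\delta}\Big)
\ge 1-CN^{-\delta^3/2}\log N .
\end{equation}
We do not treat the further results of \cite{ABB17} on high points, the free energy
and the imaginary part of the logarithm.

\subsection{Relation to earlier work}

The proof in \cite{ABB17} finds an approximate branching random walk in the Fourier
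series of $\log|{\rm P}_N|$. It applies Kistler's multiscale second moment method
\cite{Kis15}, with one- and two-point estimates supplied by a Riemann--Hilbert
analysis. The second term in \eqref{eq:fhk} was obtained by Paquette and Zeitouni
\cite{PZ18}. Tightness is due to Chhaibi, Madaule and Najnudel \cite{CMN18},
convergence in law to Paquette and Zeitouni \cite{PZ22}, and the identification of
the limit to Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ26}. The last three
papers cover all circular $\beta$-ensembles.

Theorem \ref{thm:main} can also be deduced from convergence to Gaussian
multiplicative chaos in the whole subcritical phase. Nikula, Saksman and Webb
\cite{NSW20} proved this convergence using Toeplitz determinants. Lambert
\cite{Lam21} proved a regularized version, and derived \eqref{eq:main} from it, using
loop equations, rigidity estimates and the convergence criterion of \cite{LOS18}.

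The closest works to ours are \cite{CMN18} and that of Lambert and Najnudel
\cite{LN24}, which builds on \cite{CN19}. Both use the Szeg\H{o} recursion with the
independent coefficients of Killip and Nenciu \cite{KN04}. In \cite{CMN18} the lower
bound is a second moment computation for the field at two points. In \cite{LN24} the
normalized integrals of powers of the orthogonal polynomials are identified with
conditional expectations of a Gaussian multiplicative chaos. That argument uses the
Gaussian limit of the field inside the disc and the non-degeneracy of the chaos. We
consider the same kind of martingale, for the power $2$ only, and estimate it
directly. The step that makes this possible is Lemma \ref{lem:block}, which we have
not found in the literature.

The remaining ingredients are borrowed. Lemma \ref{lem:KN} is from \cite{KN04}; see
\cite{KK17} for its link with truncated unitary matrices. The product formula at one
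point, and the moments computed from it, go back to \cite{BHNY08,KS09}. The martingale
property of the polynomials and of their coefficients is used in \cite{CMN18,NPS23}.
Discarding the coarsest scales is a device of \cite{Kis15,ABB17}. Controlling an
additive martingale by truncation, or by a moment of order slightly above one, is
classical for cascades and branching random walks \cite{KP76,Big77}. The argument of
Section \ref{sec:lower} is taken from \cite[Section 2.1]{CMN18}, and the upper bound
is a standard one. All the statements we need are proved below.

\medskip
\noindent{\it Notation.} We write $\T$ for the unit circle,
$\int f=\frac1{2\pi}\int_0^{2\pi}f(e^{\ii h})\,{\rm d}h$ and
$\|f\|_\infty=\max_{\T}|f|$. The letter $C$ stands for an absolute constant whose value
may change from one occurrence to the next.

\subsection{Outline of the proof: a martingale and Bessel's inequality}

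Let $\alpha_1,\alpha_2,\dots$ be independent, rotation invariant random variables in
the open unit disc, with $|\alpha_k|^2$ of law ${\rm Beta}(1,k)$. In particular
\begin{equation}\label{eq:alpha}
\E|\alpha_k|^2=\frac1{k+1},\qquad \E|\alpha_k|^4=\frac{2}{(k+1)(k+2)}\le\frac2{k^2}.
\end{equation}
Define functions on $\T$ by the Szeg\H{o} recursion
\begin{equation}\label{eq:szego}
F_1(z)=1,\qquad F_{k+1}(z)=F_k(z)-\alpha_kz^k\,\overline{F_k(z)} .
\end{equation}
Since $|F_{k+1}|\ge(1-|\alpha_k|)|F_k|$, they do not vanish on $\T$. The function
$F_k$ is measurable with respect to $\F_k=\sigma(\alpha_1,\dots,\alpha_{k-1})$. The
only fact about random matrices that we need is the following.

\begin{lem}[Killip--Nenciu]\label{lem:KN}
Let $\eta$ be uniform on $\T$ and independent of $(\alpha_k)$. As random functions on
$\T$, $|{\rm P}_N(z)|$ and $|F_N(z)-\eta z^N\overline{F_N(z)}|$ have the same law.
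\end{lem}

The proof, in Section \ref{sec:KN}, shows that $F_N$ has the law of $\det(I-zB)$, where
$B$ is ${\rm U}_N$ with its last row and column removed. We therefore call $F_N$ the
\emph{truncated determinant}.

The upper bound in Theorem \ref{thm:main} follows from $\E|{\rm P}_N(z)|^2=N+1$ and the
Cauchy--Schwarz inequality. For the lower bound, we use that the mean of $|F_N(z)|^2$
comes from the rare event that $|F_N(z)|$ is about $N$. So if the integral of $|F_N|^2$
is not much smaller than its mean, such values must occur somewhere on the circle. Set
\begin{equation}\label{eq:R}
R_{a,b}(z)=\frac{a+1}{b+1}\,\left|\frac{F_b(z)}{F_a(z)}\right|^2,\qquad 1\le a\le b,
\end{equation}
which has mean one. The exponent $2$ is critical, and $\int R_{1,N}$ should not be
expected to stay close to $1$. We show that $\int R_{m,N}$ does, when $m\approx N^\delta$.

The step from $k$ to $k+1$ changes $\int|F_k|^2$ mainly through the $k$-th Fourier
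coefficient of $F_k^2$. Now $F_k^2$, without modulus, is itself a martingale. For
$a\le k<2a$, these coefficients are thus conditional expectations of \emph{distinct}
Fourier coefficients of the \emph{single} function $F_{2a}^2$, and Bessel's inequality
bounds the sum of their squares. This gains a factor $1/a$ in the variance, just as if
the circle were made of $a$ independent arcs. It takes the place of the branching
structure.

Section \ref{sec:trunc} proves the lower bound for $F_N$ from two lemmas, and Section
\ref{sec:full} deduces the theorem. The lemmas are proved in Section \ref{sec:est}.

\section{Maximum of the truncated determinant}\label{sec:trunc}

Throughout this section and the next, $0<\delta\le1/4$ and $N\ge2$.

\begin{prop}[Lower bound for the truncated determinant]\label{prop:lower}
We have
\[
\P\big(\|F_N\|_\infty\le N^{1-2\delta}\big)\le CN^{-\delta^3/2}\log N .
\]
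\end{prop}

We use two estimates. The first concerns one point of the circle.

\begin{lem}[One-point moments]\label{lem:mom}
Fix $z\in\T$ and $1\le a\le b$. The ratio $F_b(z)/F_a(z)$ is independent of $\F_a$.
Moreover $\E R_{a,b}(z)=1$ and
\begin{equation}\label{eq:mom}
\E\left|\frac{F_b(z)}{F_a(z)}\right|^{2q}\le C\Big(\frac ba\Big)^{q^2}
\qquad\text{for } -\tfrac14\le q\le 2 .
\end{equation}
\end{lem}

The second is the variance bound described in the outline.

\begin{lem}[Variance over a dyadic block]\label{lem:block}
Let $1\le a\le b\le 2a$, and let $w$ be a bounded measurable real function of $z\in\T$
and $\alpha_1,\dots,\alpha_{a-1}$. Then
\begin{equation}\label{eq:block}
\E\Big(\int w\,(R_{a,b}-1)\Big)^2\le\frac Ca\,\E\int w^2 .
\end{equation}
\end{lem}

Put $m=\lceil N^\delta\rceil$, so that $m\le N$ and $m\le 2N^\delta$. Write
$W_k=R_{m,k}$ for $m\le k\le N$.

\begin{prop}[Concentration of the mass]\label{prop:mass}
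We have $\E\big|\int W_N-1\big|\le CN^{-\delta^3/2}\log N$.
\end{prop}

\begin{proof}
Let $m\le a\le b\le\min(2a,N)$. By \eqref{eq:mom} with $q=1+\delta$, for every $z\in\T$,
\begin{equation}\label{eq:small}
a^{-\delta}\,\E W_a(z)^{1+\delta}
\le Ca^{-\delta}\Big(\frac am\Big)^{(1+\delta)^2-(1+\delta)}
=C\frac{a^{\delta^2}}{m^{\delta+\delta^2}}\le CN^{-\delta^3}.
\end{equation}
Split $W_a=w+\widetilde w$, where $w=W_a\1_{\{W_a\le a\}}$ and
$\widetilde w=W_a\1_{\{W_a>a\}}$. Both $w^2/a$ and $\widetilde w$ are at most
$a^{-\delta}W_a^{1+\delta}$. Since $W_b=W_aR_{a,b}$,
\[
\int W_b-\int W_a=\int w\,(R_{a,b}-1)+\int\widetilde w\,(R_{a,b}-1).
\]
We apply Lemma \ref{lem:block} to the first term. In the second we use
$|R_{a,b}-1|\le R_{a,b}+1$ and $\E(R_{a,b}(z)\mid\F_a)=1$. Together with
\eqref{eq:small}, this gives
\[
\E\Big|\int W_b-\int W_a\Big|
\le\Big(\frac Ca\,\E\int w^2\Big)^{1/2}+2\,\E\int\widetilde w
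\le CN^{-\delta^3/2}.
\]
Finally $W_m=1$, and one goes from $m$ to $N$ in at most $\lceil\log_2N\rceil$ steps
$a\mapsto\min(2a,N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $L=N^{1-2\delta}$. On the event $\{\|F_N\|_\infty\le L\}$,
\[
\int W_N\le X,\qquad\text{where}\qquad
X=L^{2\delta}\int\frac{W_N}{|F_N|^{2\delta}}
=L^{2\delta}\,\frac{m+1}{N+1}\int|F_m|^{-2\delta}\left|\frac{F_N}{F_m}\right|^{2-2\delta}.
\]
At each point, the two factors in the last integral are independent. Recalling that
$F_1=1$, we apply \eqref{eq:mom} with $q=-\delta$ and with $q=1-\delta$ to get
\[
\E X\le CL^{2\delta}\,\frac mN\;m^{\delta^2}\Big(\frac Nm\Big)^{(1-\delta)^2}
=C\Big(\frac{Lm}N\Big)^{2\delta}N^{\delta^2}\le CN^{-\delta^2}.
\]
By Markov's inequality and Proposition \ref{prop:mass},
\[
\P(\|F_N\|_\infty\le L)\le\P\Big(\int W_N<\tfrac12\Big)+\P\big(X\ge\tfrac12\big)
\le CN^{-\delta^3/2}\log N+CN^{-\delta^2}.
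\]
The second term is absorbed in the first.
\end{proof}

\section{Extension to the characteristic polynomial}\label{sec:full}

By Lemma \ref{lem:KN}, we may assume that on $\T$
\begin{equation}\label{eq:PF}
|{\rm P}_N(z)|=|F_N(z)|\,\big|1-\eta z^N\overline{F_N(z)}/F_N(z)\big| .
\end{equation}
Given $F_N$, at any point $z$ the last factor has the law of $|1-\eta|$.

\subsection{Lower bound}\label{sec:lower}

Condition on $F_N$ and evaluate \eqref{eq:PF} at a point where $|F_N|$ is maximal. Since
$\P(|1-\eta|\le x)\le x$ for $x\ge0$, we have
$\|{\rm P}_N\|_\infty\ge N^{-\delta}\|F_N\|_\infty$ outside an event of probability at
most $N^{-\delta}$. Proposition \ref{prop:lower} then gives
\begin{equation}\label{eq:LB}
\P\big(\|{\rm P}_N\|_\infty<N^{1-3\delta}\big)\le CN^{-\delta^3/2}\log N .
\end{equation}

\subsection{Upper bound}

Lemma \ref{lem:mom} gives $\E|F_N(z)|^2=(N+1)/2$. As $\E|1-\eta|^2=2$, it follows from
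\eqref{eq:PF} that $\E|{\rm P}_N(z)|^2=N+1$. The polynomial ${\rm P}_N$ has $N+1$
coefficients, so the Cauchy--Schwarz inequality and Parseval's identity yield
$\|{\rm P}_N\|_\infty^2\le(N+1)\int|{\rm P}_N|^2$. Hence
\begin{equation}\label{eq:UB}
\P\big(\|{\rm P}_N\|_\infty>N^{1+\delta}\big)\le\frac{(N+1)^2}{N^{2+2\delta}}
\le4N^{-2\delta}.
\end{equation}

The bounds \eqref{eq:LB} and \eqref{eq:UB} give \eqref{eq:rate}. Since $\delta$ can be
taken arbitrarily small, Theorem \ref{thm:main} follows once Lemmas \ref{lem:KN},
\ref{lem:mom} and \ref{lem:block} are proved.

\section{Estimates on increments and derivation of the recursion}\label{sec:est}

\subsection{Moments at one point}

Write \eqref{eq:szego} as
\begin{equation}\label{eq:u}
F_{k+1}=F_k\,(1-u_k),\qquad u_k(z)=\alpha_k\,z^k\,\overline{F_k(z)}/F_k(z).
\end{equation}
For fixed $z\in\T$, the variable $u_k(z)$ is $\alpha_k$ times an $\F_k$-measurable number
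of modulus one. By rotation invariance, it is independent of $\F_k$ and has the law of
$\alpha_k$.

\begin{proof}[Proof of Lemma \ref{lem:mom}]
By the observation just made, $F_b(z)/F_a(z)$ is independent of $\F_a$ and has the law of
$\prod_{k=a}^{b-1}(1-\alpha_k)$. Since $\E|1-\alpha_k|^2=(k+2)/(k+1)$, we get
$\E R_{a,b}(z)=1$.

For $0\le r<1$, Parseval's identity applied to the binomial series gives
\[
\int|1-rz|^{2q}=\sum_{j\ge0}\binom qj^2r^{2j}.
\]
We have $|1-z|/2\le|1-rz|\le2$. For $-\frac14\le q\le2$, the integrand is therefore at most
$16+(|1-z|/2)^{-1/2}$, which is integrable. Letting $r\to1$ shows that
$\sum_j\binom qj^2\le C$, and so $\int|1-rz|^{2q}\le1+q^2r^2+Cr^4$. By rotation invariance
and \eqref{eq:alpha},
\[
\E|1-\alpha_k|^{2q}\le\exp\Big(\frac{q^2}{k+1}+\frac C{k^2}\Big).
\]
Multiplying over $a\le k<b$ and using $\sum_{k=a}^{b-1}\frac1{k+1}\le\log(b/a)$ proves
\eqref{eq:mom}.
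\end{proof}

\subsection{Variance over a dyadic block}

\begin{proof}[Proof of Lemma \ref{lem:block}]
For $a\le k\le b$, let $H_k=F_k^2/|F_a|^2$. These functions are bounded by $4^{b-a}$, and
$H_{k+1}=H_k(1-u_k)^2$. Since $\E\alpha_k=\E\alpha_k^2=0$, the sequence $(H_k(z))_k$ is a
martingale for each $z$. By Lemma \ref{lem:mom} with $q=2$, and because $k\le2a$,
\begin{equation}\label{eq:four}
\E\int w^2|H_k|^2\le C\,\E\int w^2 .
\end{equation}
Define
\[
d_k=\int w\,|H_k|,\qquad c_k=\int w\,H_k\,z^{-k},\qquad
Y_k=\int w\,R_{a,k}=\frac{a+1}{k+1}\,d_k .
\]
The left side of \eqref{eq:block} is $\E(Y_b-Y_a)^2$. By \eqref{eq:u},
\[
|H_{k+1}|=(1+|\alpha_k|^2)\,|H_k|-2\Re\big(\overline{\alpha_k}\,H_k\,z^{-k}\big),
\]
and therefore
\[
Y_{k+1}-Y_k=\frac{a+1}{k+2}\left[\Big(|\alpha_k|^2-\frac1{k+1}\Big)d_k
-2\Re(\overline{\alpha_k}\,c_k)\right].
\]
Both $d_k$ and $c_k$ are $\F_k$-measurable, so these are martingale differences. Their
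orthogonality and \eqref{eq:alpha} give
\begin{equation}\label{eq:qv}
\E(Y_b-Y_a)^2\le\frac C{a^2}\sum_{k=a}^{b-1}\E d_k^2+\frac Ca\sum_{k=a}^{b-1}\E|c_k|^2 .
\end{equation}
The first sum has at most $a$ terms. Each is at most $C\,\E\int w^2$, by the
Cauchy--Schwarz inequality and \eqref{eq:four}.

For the second sum, the martingale property of $H_k$ shows that
\[
c_k=\E\Big(\int w\,H_b\,z^{-k}\ \Big|\ \F_k\Big).
\]
Applying Jensen's inequality, then Bessel's inequality for the function $wH_b$, and finally
\eqref{eq:four}, we obtain
\[
\sum_{k=a}^{b-1}\E|c_k|^2\le\E\sum_{k=a}^{b-1}\Big|\int w\,H_b\,z^{-k}\Big|^2
\le\E\int w^2|H_b|^2\le C\,\E\int w^2 .
\]
Inserting both bounds in \eqref{eq:qv} proves \eqref{eq:block}.
\end{proof}

\subsection{The recursion for Haar matrices}\label{sec:KN}

Lemma \ref{lem:KN} is a known result, and we include a direct proof to keep the paper
self-contained.

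\begin{proof}[Proof of Lemma \ref{lem:KN}]
Let $V$ be Haar-distributed in $U(n)$, and let $V^\flat$ be $V$ without its last row and
column. Set $T_n(z)=\det(I-zV^\flat)$, with $T_1=1$, and $\eta_n=-\det(-V)$. Write
$\Delta_t={\rm diag}(1,\dots,1,t)$. For $|t|=1$, replacing $V$ by $V\Delta_t$ preserves the
Haar measure, fixes $V^\flat$ and multiplies $\eta_n$ by $t$. Thus $\eta_n$ is uniform on
$\T$ and independent of $T_n$.

We claim that
\begin{equation}\label{eq:det}
\det(I-zV\Delta_t)=T_n(z)-t\,\eta_nz^n\,\overline{T_n(z)},\qquad z\in\T,\ t\in\mathbb C .
\end{equation}
Only the last column of the matrix depends on $t$, so the left side has the form
$T_n(z)+tS(z)$. For $|t|=1$ the matrix $A=zV\Delta_t$ is unitary, whence
$\det(I-A)=\det(-A)\,\overline{\det(I-A)}$. This reads
$T_n+tS=-\eta_nz^n(t\,\overline{T_n}+\overline S)$. Comparing the coefficients of $t$ proves
\eqref{eq:det}.

We have $|{\rm P}_N(z)|=|\det(I-z{\rm U}_N^*)|$, and ${\rm U}_N^*$ is Haar-distributed. By
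\eqref{eq:det} with $t=1$ and $n=N$, it remains to show that $T_n$ and $F_n$ have the same
law for every $n$. This holds for $n=1$, and we argue by induction.

Let $\widetilde V$ be Haar-distributed in $U(n+1)$, let $B=\widetilde V^\flat$, and write the
last row of $\widetilde V$ as $(v,s)$ with $s\in\mathbb C$. This row is uniform on the unit
sphere of $\mathbb C^{n+1}$, so that $r=|s|$ satisfies $r^2\sim{\rm Beta}(1,n)$. From
$B^*B=I-v^*v$ and $\|v\|^2=1-r^2$, the singular values of $B$ are $1,\dots,1,r$. The law of
$B$ is invariant under left and right multiplication by $U(n)$. By the singular value
decomposition, $B$ therefore has the law of $V_1\Delta_rV_2$, where $V_1,V_2$ are
Haar-distributed in $U(n)$ and $V_1,V_2,r$ are independent.

Consequently $T_{n+1}(z)$ has the law of $\det(I-zV\Delta_r)$, where $V=V_2V_1$ is
Haar-distributed and independent of $r$. By \eqref{eq:det}, this determinant equals
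$T_n(z)-r\eta_nz^n\overline{T_n(z)}$. The variable $r\eta_n$ is independent of $T_n$ and has
the law of $\alpha_n$. This is the recursion \eqref{eq:szego}, and the induction is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB17} L.-P. Arguin, D. Belius and P. Bourgade,
\emph{Maximum of the characteristic polynomial of random unitary matrices},
Comm. Math. Phys. \textbf{349} (2017), 703--751. arXiv:1511.07399.

\bibitem{Big77} J. D. Biggins,
\emph{Martingale convergence in the branching random walk},
J. Appl. Probab. \textbf{14} (1977), 25--37.

\bibitem{BHNY08} P. Bourgade, C. P. Hughes, A. Nikeghbali and M. Yor,
\emph{The characteristic polynomial of a random unitary matrix: a probabilistic approach},
Duke Math. J. \textbf{145} (2008), 45--69.

\bibitem{CMN18} R. Chhaibi, T. Madaule and J. Najnudel,
\emph{On the maximum of the C$\beta$E field},
Duke Math. J. \textbf{167} (2018), 2243--2345.

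\bibitem{CN19} R. Chhaibi and J. Najnudel,
\emph{On the circle, Gaussian multiplicative chaos and beta ensembles match exactly},
arXiv:1904.00578.

\bibitem{FHK12} Y. V. Fyodorov, G. A. Hiary and J. P. Keating,
\emph{Freezing transition, characteristic polynomials of random matrices, and the Riemann
zeta function}, Phys. Rev. Lett. \textbf{108} (2012), 170601.

\bibitem{FK14} Y. V. Fyodorov and J. P. Keating,
\emph{Freezing transitions and extreme values: random matrix theory, and disordered
landscapes}, Phil. Trans. R. Soc. A \textbf{372} (2014), 20120503.

\bibitem{KP76} J.-P. Kahane and J. Peyri\`ere,
\emph{Sur certaines martingales de Benoit Mandelbrot},
Adv. Math. \textbf{22} (1976), 131--145.

\bibitem{KS00} J. P. Keating and N. C. Snaith,
\emph{Random matrix theory and $\zeta(1/2+\ii t)$},
Comm. Math. Phys. \textbf{214} (2000), 57--89.

\bibitem{KK17} R. Killip and R. Kozhan,
\emph{Matrix models and eigenvalue statistics for truncations of classical ensembles of
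random unitary matrices}, arXiv:1501.05160.

\bibitem{KN04} R. Killip and I. Nenciu,
\emph{Matrix models for circular ensembles},
Int. Math. Res. Not. (2004), no. 50, 2665--2701.

\bibitem{KS09} R. Killip and M. Stoiciu,
\emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix
ensembles}, Duke Math. J. \textbf{146} (2009), 361--399.

\bibitem{Kis15} N. Kistler,
\emph{Derrida's random energy models},
in Correlated Random Systems: Five Different Methods, Lecture Notes in Math.
\textbf{2143}, Springer, 2015, 71--120.

\bibitem{Lam21} G. Lambert,
\emph{Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications},
Electron. J. Probab. \textbf{26} (2021). arXiv:1902.06611.

\bibitem{LN24} G. Lambert and J. Najnudel,
\emph{Subcritical multiplicative chaos and the characteristic polynomial of the C$\beta$E},
arXiv:2407.19817.

\bibitem{LNPZ26} G. Lambert, J. Najnudel, E. Paquette and O. Zeitouni,
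\emph{The mass of the critical C$\beta$E chaos}, arXiv:2611.38764.

\bibitem{LOS18} G. Lambert, D. Ostrovsky and N. Simm,
\emph{Subcritical multiplicative chaos for regularized counting statistics from random
matrix theory}, arXiv:1612.02367.

\bibitem{NPS23} J. Najnudel, E. Paquette and N. Simm,
\emph{Secular coefficients and the holomorphic multiplicative chaos}, arXiv:2011.01823.

\bibitem{NSW20} M. Nikula, E. Saksman and C. Webb,
\emph{Multiplicative chaos and the characteristic polynomial of the CUE: the $L^1$-phase},
Trans. Amer. Math. Soc. \textbf{373} (2020), 3905--3965.

\bibitem{PZ18} E. Paquette and O. Zeitouni,
\emph{The maximum of the CUE field},
Int. Math. Res. Not. (2018), no. 16, 5028--5119.

\bibitem{PZ22} E. Paquette and O. Zeitouni,
\emph{The extremal landscape for the C$\beta$E ensemble}, arXiv:2209.06743.

\end{thebibliography}

\end{document}
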